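\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill$\Box$\medskip}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\RP{{\mathbb{RP}}}
\def\CH{{\rm CH}}
\def\Sq{{\rm Sq}}
\def\Pic{{\rm Pic}}
\def\cO{{\mathcal{O}}}
\def\cZ{{\mathcal{Z}}}

\begin{document}

\title{Nori's Filtration and the Topological Filtration on Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedlander showed that Nori's filtration on homologically trivial cycles is contained in the
topological filtration of Friedlander and Mazur. We prove that, with integer coefficients, the inclusion
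can be strict at every positive level. For infinitely many $r$ we construct an $r$-cycle of codimension
three which lies in step $1$ of the topological filtration but not in step $r-4$ of Nori's filtration.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $\cZ_r(X)$ be its group of $r$-cycles, with the
topology coming from the Chow varieties of $X$. The Lawson homology of $X$ is
$L_rH_m(X)=\pi_{m-2r}\cZ_r(X)$ (see \cite{Lawson}, \cite{F0}). Thus $L_rH_{2r}(X)$ is the group of
$r$-cycles modulo algebraic equivalence, and $L_0H_m(X)=H_m(X,\Z)$. Friedlander and Mazur \cite{FM}
constructed an operation $s:L_rH_m(X)\to L_{r-1}H_m(X)$ whose $r$-th power is the cycle class map.
Their \emph{topological filtration} is
$$
S_j\CH_r(X):=\ker\big(\CH_r(X)\to L_rH_{2r}(X)\stackrel{s^j}{\longrightarrow}L_{r-j}H_{2r}(X)\big),
\qquad 0\leq j\leq r.
$$
It increases from the group $\CH_r(X)_{\rm alg}$ of algebraically trivial cycles to the group
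$\CH_r(X)_{\rm hom}$ of cycles with zero class in $H_{2r}(X,\Z)$.

Nori \cite{Nori} defined another increasing filtration between the same two groups. Its step
$A_j\CH_r(X)$ is generated by the $r$-cycles $\Gamma_*w$, where $Y$ is a smooth projective variety,
$w\in\CH_j(Y)_{\rm hom}$, and $\Gamma$ is a correspondence from $Y$ to $X$. He used his connectivity
theorem to show that the graded pieces can be nonzero.

Friedlander \cite{F1} proved that $S_j$ has a description of the same kind, in which $Y$ may be
singular and $\Gamma$ is given by a morphism from $Y$ to a Chow variety of $X$. In particular
$$
A_j\CH_r(X)\subset S_j\CH_r(X).
$$
In \cite{F2} he studied the position of Nori's examples in the topological filtration. His description
leaves the following question, to which we know of no answer in the literature.

\begin{question}\label{ques}
Is $A_j\CH_r(X)=S_j\CH_r(X)$ for $0<j<r$? In other words, do smooth parameter spaces $Y$ suffice?
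\end{question}

Our first main result gives a negative answer for every $j\geq1$.

\begin{theorem}\label{main}
Let $n\geq 2$ and $r=2^n+5$. There are a smooth projective variety $X$ of dimension $r+3$ and a
class $z\in\CH_r(X)$ with $2z=0$ such that
$$
z\in S_1\CH_r(X)\qquad\hbox{and}\qquad z\notin A_{r-4}\CH_r(X).
$$
\end{theorem}

Since $A_r=S_r$, the gap between the two filtrations is within three steps of the largest possible one.
The theorem also shows that Nori's filtration on cycles of codimension three has unbounded length.
With rational coefficients, its length is expected to be bounded in terms of the codimension
(cf.\ \cite{Nori}, \cite{Jannsen}).

The cycle $z$ is the product of a second Chern class with a torsion divisor. Cycles of this shape were
introduced by Totaro \cite{Totaro}, who used complex cobordism to show that they can be homologically
trivial without being algebraically trivial. We work with the group $G_2$, as in \cite{PY}. Odd degree
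Steenrod operations were first used as obstructions by Atiyah and Hirzebruch \cite{AH}. Benoist and Ottem
\cite{BO} used such operations to separate two coniveau filtrations on \emph{cohomology}; see also
\cite{Yagita}. Our cycles have zero cohomology class, so we use instead a sequence of secondary
invariants $\Phi_n$, extracted from Totaro's refined cycle class. The invariant $\Phi_n$ vanishes on
$A_{2^n+1}$.

To make $\Phi_n$ nonzero on a cycle of dimension close to $2^n$, we need our second main result.

\begin{theorem}\label{second}
For every $N\geq2$ there are a smooth connected projective variety $T$ of dimension $N$ and a line bundle
$L$ on $T$ such that $L^{\otimes2}\cong\cO_T$ and $c_1(L)^{N-1}\neq0$ in $H^{2N-2}(T,\Z/2)$.
\end{theorem}

The exponent $N-1$ is optimal, because $H^{2N}(T,\Z)$ is torsion free. On a Godeaux--Serre variety, the
Lefschetz theorem only reaches the exponent $N/2$. Theorem \ref{second} is proved in Section \ref{sec3}.

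Theorem \ref{main} is a statement about integer coefficients. The quotient $S_1/A_1$ is always a torsion
group, and the Hodge conjecture implies the same for every $S_j/A_j$ (Proposition \ref{torsion}). We do not
settle the version of Question \ref{ques} with rational coefficients for $j\geq2$, nor the case of
codimension two.

\section{A secondary invariant of homologically trivial cycles}\label{sec2}

In this section $H^*(X)$ denotes cohomology with coefficients in $\Z/2$. We write $\bar a$ for the
reduction of an integral class $a$, and $\overline H^*(X)\subset H^*(X)$ for the subgroup of all such
reductions.

The Milnor operation $Q_i$ is a stable operation of degree $2^{i+1}-1$ and a derivation \cite{Milnor}.
We have $Q_0=\Sq^1$, $Q_1=\Sq^3+\Sq^2\Sq^1$, and
\begin{equation}\label{eq1}
Q_ib=b^{2^{i+1}}\qquad\hbox{for } b\in H^1(X).
\end{equation}
The cohomology of the spectrum $MU$ lies in even degrees. Hence $Q_i$ kills the image of
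$MU^*(X)\to H^*(X)$, and it kills the Thom class of every complex vector bundle. It follows that $Q_i$
commutes with the Gysin map of any morphism of smooth projective varieties. Applying this to the map to a
point, we get
\begin{equation}\label{eq2}
\int_Y Q_ia=0
\end{equation}
for every smooth projective $Y$ and every $a\in H^*(Y)$.

Let $ku$ be connective complex K-theory, with coefficient ring $\Z[\beta]$, $\beta\in ku^{-2}$. Let
$t:MU\to ku$ be its standard complex orientation and let $\rho:ku\to H\Z$ be the natural ring map.
For every CW complex $X$ there is an exact sequence
\begin{equation}\label{eq3}
H^{m-1}(X,\Z)\stackrel{\partial}{\to}ku^{m+2}(X)\stackrel{\beta}{\to}ku^m(X)
\stackrel{\rho}{\to}H^m(X,\Z)\stackrel{\partial}{\to}ku^{m+3}(X).
\end{equation}
The composite $\rho\partial$ is the first $k$-invariant of $ku$, which is the integral operation $\Sq^3$
(cf.\ \cite{Adams}, Part III, \S16). Therefore
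\begin{equation}\label{eq4}
\overline{\rho\partial a}=\Sq^3\bar a=Q_1\bar a.
\end{equation}

We shall use Totaro's refined cycle class in the following form.

\begin{theorem}[\cite{Totaro}; see also \cite{LevineMorel}]\label{refined}
For smooth projective $X$, the integral cycle class map factors through a ring homomorphism
$\CH^*(X)\to MU^{2*}(X)\otimes_{MU^*}\Z$ which is compatible with pull-backs, push-forwards and Chern classes.
\end{theorem}

An element of $MU^{2c}(X)$ representing the image of $z\in\CH^c(X)$ will be called a \emph{lift} of $z$.
Suppose that $z$ is homologically trivial and let $\xi$ be a lift. Then $\rho t(\xi)=0$, so by (\ref{eq3})
we can write $t(\xi)=\beta\xi'$ with $\xi'\in ku^{2c+2}(X)$. For $n\geq2$, set
$$
\Phi_n(z):=Q_n\big(\overline{\rho\xi'}\big)\ \in\ H^{2c+2^{n+1}+1}(X)\,\big/\,Q_nQ_1\overline H^{2c-1}(X).
$$

\begin{lemma}\label{lem1}
The map $\Phi_n$ is a well-defined homomorphism on $\CH^c(X)_{\rm hom}$. If $\Gamma$ is a correspondence
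from a smooth projective variety $Y$ to $X$ and $w\in\CH^*(Y)_{\rm hom}$, then
$\Phi_n(\Gamma_*w)=\Gamma_*\Phi_n(w)$.
\end{lemma}

\bp For fixed $\xi$, two choices of $\xi'$ differ by $\partial a$ for some $a\in H^{2c-1}(X,\Z)$.
By (\ref{eq4}), this changes $Q_n(\overline{\rho\xi'})$ by $Q_nQ_1\bar a$.

Two lifts of $z$ differ by a sum of terms $\lambda\eta$ with $\lambda\in MU^{-2i}$, $i\geq1$, and
$\eta\in MU^{2c+2i}(X)$. We have $t(\lambda)=k\beta^i$ for an integer $k$, so such a term changes $\xi'$
by $k\beta^{i-1}t(\eta)$. The image of this element in $H^*(X)$ is zero if $i>1$, and comes from
$MU^*(X)$ if $i=1$. In both cases $Q_n$ kills it. So $\Phi_n$ is well defined, and it is clearly additive.

Let $\gamma$ be a lift of $\Gamma$. The formula $\gamma_*(\alpha)=p_{X*}(\gamma\cdot p_Y^*\alpha)$ defines
maps in $MU$-theory, in $ku$-theory, and in ordinary cohomology, where $\gamma_*=\Gamma_*$. These maps
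commute with $t$, $\rho$, $\beta$ and reduction modulo $2$. On $H^*$ the map $\gamma_*$ commutes with
every $Q_i$, because $Q_i$ is a derivation which kills the class of $\gamma$ and commutes with $p_Y^*$
and $p_{X*}$. In particular $\Gamma_*$ acts on the quotients in which $\Phi_n$ takes its values.

If $\xi$ is a lift of $w$ and $t(\xi)=\beta\xi'$, then $\gamma_*\xi$ is a lift of $\Gamma_*w$ by
Theorem \ref{refined}, and $t(\gamma_*\xi)=\beta\gamma_*\xi'$. The formula follows.
\qe

\begin{proposition}\label{vanish}
If $j\leq 2^n+1$, then $\Phi_n$ vanishes on $A_j\CH_r(X)$ for all $X$ and $r$.
\end{proposition}

\bp By Lemma \ref{lem1} it suffices to show that $\Phi_n(w)=0$ for $w\in\CH_j(Y)_{\rm hom}$, where $Y$ is
smooth, connected and projective, of dimension $m$ say. The class $\Phi_n(w)$ is represented by
$Q_n\alpha$ for some $\alpha\in\overline H^{2m-2j+2}(Y)$, and it has degree $2m-2j+2^{n+1}+1$.
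If $j\leq2^n$, this degree exceeds $2m$ and there is nothing to prove.

If $j=2^n+1$, the degree is $2m-1$. Let $b\in H^1(Y)$. Using (\ref{eq1}), (\ref{eq2}) and $Q_0\alpha=0$,
we obtain
$$
\int_Y (Q_n\alpha)\,b=\int_Y\alpha\,Q_nb=\int_Y\alpha\,b^{2^{n+1}}
=\int_YQ_0\big(\alpha\,b^{2^{n+1}-1}\big)=0.
$$
Hence $Q_n\alpha=0$ by Poincar\'e duality.
\qe

Next we compute the class $\overline{\rho\xi'}$ in a universal example. By \cite{Borel},
$$
H^*(BG_2)=\Z/2[w_4,w_6,w_7],\qquad \Sq^2w_4=w_6,\qquad \Sq^1w_6=w_7.
$$
In particular $\Sq^3w_4=w_7$ and $\Sq^1w_4=\Sq^1w_7=0$. Let $V$ be the complex vector bundle on $BG_2$
given by the $7$-dimensional representation. On $SU(3)\subset G_2$, this representation is the sum of the
standard representation, its dual and a trivial line. Since $G_2/SU(3)=S^6$, restriction to $BSU(3)$ is an
isomorphism on $H^4(-,\Z)$. Therefore
\begin{equation}\label{eq5}
H^4(BG_2,\Z)=\Z x,\qquad c_2(V)=2x,\qquad \bar x=w_4.
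\end{equation}
Let $u$ be the generator of $H^1(\RP^\infty)$, and let $L$ be the complexification of the tautological
real line bundle on $\RP^\infty$. Then $2c_1(L)=0$ and $\overline{c_1(L)}=u^2$. Consider the product of
$ku$-Chern classes
$$
\theta:=c_2^{ku}(V)\times c_1^{ku}(L)\in\widetilde{ku}^6(BG_2\wedge\RP^\infty).
$$
By (\ref{eq5}) we have $\rho\theta=0$. So $\theta=\beta\theta'$ for some
$\theta'\in\widetilde{ku}^8(BG_2\wedge\RP^\infty)$.

\begin{lemma}\label{lem2}
We have $\overline{\rho\theta'}=w_7u+w_6u^2+\epsilon\,w_4u^4$ for some $\epsilon\in\Z/2$.
\end{lemma}

\bp The three monomials in the statement form a basis of $\widetilde H^8(BG_2\wedge\RP^\infty)$. The
operation $\Sq^1$ sends each of the first two to $w_7u^2$ and kills the third. Since it kills
$\overline{\rho\theta'}$, the first two monomials have the same coefficient in this class. Suppose that
this coefficient is zero.

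Let $K$ be the $7$-skeleton of a CW model of $BG_2$, and put $K'=K\wedge\RP^2$. By our assumption,
$\overline{\rho\theta'}$ restricts to zero on $K'$. The group
$\widetilde H^8(K',\Z)\cong\widetilde H^6(K,\Z/2)$ is killed by $2$, so reduction modulo $2$ is injective
on it. Hence $\rho\theta'$ vanishes on $K'$, and $\theta'|_{K'}\in\beta\,\widetilde{ku}^{10}(K')$. This
group is zero, because $K'$ has dimension at most $9$ and $ku$ is connective. We conclude that
$\theta|_{K'}=0$.

Let $q:\RP^2\to S^2$ be the map collapsing the $1$-cell. Since
$\widetilde{ku}^2(\RP^2)\cong H^2(\RP^2,\Z)=\Z/2$, the restriction of $c_1^{ku}(L)$ to $\RP^2$ is the
pull-back under $q$ of a generator of $\widetilde{ku}^2(S^2)$. The cofiber sequence
$\RP^2\stackrel{q}{\to}S^2\stackrel{2}{\to}S^2$ therefore gives an exact sequence
$$
\widetilde{ku}^4(K)\stackrel{2}{\longrightarrow}\widetilde{ku}^4(K)
\xrightarrow{\ \times c_1^{ku}(L)\ }\widetilde{ku}^6(K').
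$$
Thus $c_2^{ku}(V)|_K=2\eta$ for some $\eta$. As $H^4(K,\Z)=\Z x$, it follows from (\ref{eq5}) that
$\rho\eta=x$. Then $\partial x=0$ on $K$, and (\ref{eq4}) gives $w_7|_K=\Sq^3\bar x|_K=0$. This is
impossible, since $H^7(BG_2)\to H^7(K)$ is injective.
\qe

We now construct the variety of Theorem \ref{main}. By a theorem of Ekedahl (\cite{Ekedahl}; see also
\cite{PY}), for every $k$ there is a smooth projective variety with an algebraic
$(G_2\times\mathbb G_m)$-torsor whose classifying map induces an isomorphism on $H^i$ for $i\leq k$.
Take $k$ large and cut by general hyperplanes down to dimension $7$. By the Lefschetz hyperplane theorem
we obtain a smooth connected projective variety $W$ of dimension $7$, with an algebraic $G_2$-torsor, such
that
\begin{equation}\label{eq6}
H^1(W)=H^3(W)=H^5(W)=0,\qquad w_7\neq0\ \hbox{ in }H^7(W).
\end{equation}
Here and below, universal bundles and classes keep their names after pull-back. In particular $V$ is now an
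algebraic vector bundle on $W$.

Fix $n\geq2$, and let $(T,L)$ be given by Theorem \ref{second} with $N=2^n+1$. The bundle $L$ defines an
\'etale double cover of $T$, hence a map $T\to\RP^\infty$. Under this map the universal bundle $L$ pulls
back to the underlying topological bundle of $L$. Since $\overline{c_1(L)}=u^2$, we have
\begin{equation}\label{eq7}
u^{2^{n+1}}\neq0\ \hbox{ in } H^*(T).
\end{equation}
Set
$$
X:=W\times T,\qquad z:=c_2(V)\times c_1(L)\in\CH^3(X).
$$
Then $\dim X=2^n+8$, and $z$ has dimension $r=2^n+5$. We have $2z=0$ because $L^{\otimes2}$ is trivial.
The integral cohomology class of $z$ is $2x\times c_1(L)=0$.

\begin{proposition}\label{nonvanish}
$\Phi_n(z)\neq0$.
\end{proposition}

\bp By Theorem \ref{refined}, $c_2^{MU}(V)\times c_1^{MU}(L)$ is a lift of $z$. Its image in $ku^6(X)$ is
the pull-back of $\theta$. By Lemma \ref{lem2}, $\Phi_n(z)$ is represented by $Q_n\kappa$, where
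$$
\kappa=w_7\otimes u+w_6\otimes u^2+\epsilon\,w_4\otimes u^4.
$$
For $a\in H^*(X)$, let $a_{(i)}$ be its K\"unneth component in $H^i(W)\otimes H^*(T)$. The operation $Q_n$
has degree at least $7$ and kills $H^0(W)$. Therefore
\begin{equation}\label{eq8}
(Q_na)_{(7)}=(1\otimes Q_n)\,a_{(7)}\qquad\hbox{for all }a\in H^*(X).
\end{equation}
In particular $(Q_n\kappa)_{(7)}=w_7\otimes u^{2^{n+1}}$, which is nonzero by (\ref{eq6}) and (\ref{eq7}).

It remains to check that $(Q_nQ_1a)_{(7)}=0$ for every $a\in\overline H^5(X)$. Choose a basis $e_i$ of
$H^4(W)$ and write $a_{(4)}=\sum e_i\otimes b_i$ with $b_i\in H^1(T)$. We have $a_{(3)}=0$ by (\ref{eq6}),
so
$$
0=(\Sq^1a)_{(4)}=\sum e_i\otimes b_i^2.
$$
Thus $b_i^2=0$, and $Q_nb_i=0$ by (\ref{eq1}). Since $a$ has degree $5$, we have
$(Q_1a)_{(7)}=\sum Q_1e_i\otimes b_i$. Now (\ref{eq8}) gives
$(Q_nQ_1a)_{(7)}=\sum Q_1e_i\otimes Q_nb_i=0$.
\qe

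To place $z$ in the topological filtration we use two known properties of Lawson homology.

\begin{itemize}
\item[(a)] The operation $s$ commutes with flat pull-back and proper push-forward, and the exterior product
of cycles is continuous (\cite{FG}, \cite{F1}). Hence an $l$-cycle $\zeta$ on a projective variety $Y'$
defines homomorphisms
$$
\times\,\zeta:L_kH_m(Y)\to L_{k+l}H_{m+2l}(Y\times Y')
$$
which commute with $s$, are additive in $\zeta$, and depend only on the algebraic equivalence class
of $\zeta$.

\item[(b)] Let $Y$ be smooth and projective of dimension $d$. If $m\geq d+k-1$, then the cycle class map
$L_kH_m(Y)/2\to H_m(Y,\Z/2)$ is injective. This is part of Suslin's conjecture with coefficients in $\Z/2$.
It is a theorem, by the comparison of Lawson homology and motivic homology with finite coefficients
\cite{SV} and by the Beilinson--Lichtenbaum conjecture modulo $2$, proved in \cite{Voevodsky};
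see \cite{FHW}.
\end{itemize}

\begin{proposition}\label{inS1}
$z\in S_1\CH_r(X)$.
\end{proposition}

\bp Let $y\in L_5H_{10}(W)$ be the class of $c_2(V)$. By (\ref{eq5}), the element $sy\in L_4H_{10}(W)$
has zero image in $H_{10}(W,\Z/2)$. Apply (b) with $d=7$, $k=4$ and $m=10$. We get $sy=2\eta$ for some
$\eta\in L_4H_{10}(W)$.

Let $\zeta$ be a divisor on $T$ representing $c_1(L)$, so that $2\zeta$ is rationally equivalent to zero.
By (a),
$$
s(y\times\zeta)=(sy)\times\zeta=2\eta\times\zeta=\eta\times2\zeta=0.
$$
\qe

Propositions \ref{vanish} and \ref{nonvanish} show that $z$ does not lie in
$A_{2^n+1}\CH_r(X)=A_{r-4}\CH_r(X)$. Together with Proposition \ref{inS1}, this proves Theorem \ref{main}.

\begin{corollary}\label{cor}
Let $r\geq9$ and $c\geq3$. There is a smooth projective variety $X'$ of dimension $r+c$ such that
$S_1\CH_r(X')\not\subset A_j\CH_r(X')$ for all $j\leq r/2-1$. Moreover, for every $j$ there is a smooth
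projective rational variety with a cycle of codimension four which lies in $S_1$ but not in $A_j$.
\end{corollary}

\bp Let $n\geq2$ be the largest integer with $2^n+5\leq r$. Then $2^n+1\geq r/2-1$. Let $(X,z)$ be as
above, put $k=r-2^n-5$, and set
$$
X'=X\times\P^k\times\P^{c-3},\qquad z'=z\times\P^k\times\{{\rm point}\}.
$$
By (a), $z'$ lies in $S_1$. The cycle $z$ is the image of $z'$ under a correspondence, and $A_j$ is
preserved by correspondences. Hence $z'\notin A_{2^n+1}$.

For the second statement, take $n$ with $2^n+1\geq j$. Embed $X$ in a projective space with codimension
$e\geq2$ and blow it up. Let $i$ be the inclusion of the exceptional divisor, let $p$ be its projection to
$X$, and let $h$ be its relative hyperplane class. Then $z''=i_*p^*z$ has codimension four and lies in
$S_1$ by (a). Since $z=-p_*(h^{e-2}\cdot i^*z'')$, it does not lie in $A_j$.
\qe

\begin{remark}
As in Totaro's examples, the Abel--Jacobi invariant of $z$ is zero. Indeed $H^3(W,\Q)=0$ by (\ref{eq6}), so
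the Deligne cohomology group $H^4_{\mathcal D}(W,\Z(2))$ is the group of integral Hodge classes, and it
contains $x$. The Deligne class of $z$ is therefore $x\times2c_1(L)=0$.
\end{remark}

The last result of this section explains why we detect only a torsion difference between the two
filtrations. It follows from Friedlander's description of $S_j$ by a standard weight argument, and we do not
claim it as new.

\begin{proposition}\label{torsion}
If the rational Hodge conjecture holds for $j$-cycles on all smooth projective varieties, then
$S_j\CH_r(X)/A_j\CH_r(X)$ is a torsion group. In particular this holds unconditionally for $j=1$.
\end{proposition}

\bp Let $Y$ be a projective variety, possibly singular or reducible, and let $f$ be a morphism from $Y$ to
the Chow monoid of effective $(r-j)$-cycles on $X$. Over a $j$-cycle $w$ on $Y$, the family $f$ sweeps out
an $r$-cycle $\Gamma_f(w)$ on $X$. One has $\Gamma_{f\circ g}=\Gamma_f\circ g_*$, and for smooth $Y$ the map
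$\Gamma_f$ is the action of a correspondence. Friedlander's theorem (\cite{F1}, \S3) says that $S_j$ is
generated by the cycles $\Gamma_f(w)$ for which $w$ has zero class in $H_{2j}(Y,\Z)$.

Given such $f$ and $w$, resolve the components of $Y$ and of $w$. This gives a surjection $g:Y_0\to Y$,
with $Y_0$ smooth and projective, and a cycle $w_0$ with $g_*w_0=w$. Choose a smooth projective $Y_1$
mapping onto $Y_0\times_YY_0$, with projections $p,q:Y_1\to Y_0$. By \cite{Deligne}, \S8.2, the sequence
$$
H_{2j}(Y_1,\Q)\xrightarrow{\,p_*-q_*\,}H_{2j}(Y_0,\Q)\stackrel{g_*}{\longrightarrow}H_{2j}(Y,\Q)
$$
is exact. Polarizable Hodge structures are semisimple, so the class of $w_0$ is the image of a Hodge class
on $Y_1$. By hypothesis there are an integer $k>0$ and a $j$-cycle $w_1$ on $Y_1$ such that
$w_0'=kw_0-(p_*-q_*)w_1$ has zero integral homology class. Since $gp=gq$, we obtain
$k\,\Gamma_f(w)=\Gamma_{f\circ g}(w_0')\in A_j\CH_r(X)$.

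For $j=1$ the hypothesis follows from the hard Lefschetz theorem and the Lefschetz theorem on
$(1,1)$-classes.
\qe

\section{Proof of Theorem \ref{second}}\label{sec3}

The line bundle $L$ will be the quotient of two square roots of one line bundle. We work over an elliptic
curve, where the zero-cycle $c_1(L)^N$ can be detected although its degree is zero.

Let $E$ be an elliptic curve. Since $\Pic^0(E)$ is divisible, we can choose line bundles
$M_1,\dots,M_{N+1}$ on $E$ such that $M_1=\cO_E$, $M_2\not\cong\cO_E$, and
$$
M_{i+1}^{\otimes2}\cong M_i\qquad(1\leq i\leq N).
$$
We fix these isomorphisms. Note that $M_i$ has order $2^{i-1}$. Set
$$
U=M_1\oplus\cdots\oplus M_N,\qquad U'=M_2\oplus\cdots\oplus M_{N+1},
$$
and let $a=c_1(U)$ and $a'=c_1(U')$ in $\CH^1(E)=\Pic(E)$. Then
\begin{equation}\label{eq9}
2a'=a,\qquad 2^{N-2}a=2^{N-2}c_1(M_N)=c_1(M_2)\neq0.
\end{equation}

Let $P$ and $P'$ be the projective bundles of rank one quotients of $U$ and $U'$. Both have dimension $N$.
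They carry homogeneous coordinates $x_i:M_i\to\cO_P(1)$ and $y_i:M_{i+1}\to\cO_{P'}(1)$, for
$1\leq i\leq N$. With the convention $x_{N+1}=0$, define
$$
\phi_i=x_1x_i-x_{i+1}^2:\ M_i\to\cO_P(2),\qquad \psi_i=y_i^2:\ M_i\to\cO_{P'}(2).
$$

\begin{lemma}\label{lem3}
The $\phi_i$ and the $\psi_i$ define finite flat morphisms $\phi:P\to P$ and $\psi:P'\to P$ over $E$, with
$\phi^*\cO_P(1)\cong\cO_P(2)$ and $\psi^*\cO_P(1)\cong\cO_{P'}(2)$.
\end{lemma}

\bp The $\psi_i$ clearly have no common zero. Suppose that all the $\phi_i$ vanish at a point. If $x_1=0$
there, then $x_{i+1}^2=0$ for every $i$, so all coordinates vanish, which is impossible. If $x_1\neq0$,
then $\phi_N=0$ gives $x_N=0$. The equations $\phi_{N-1}=0,\dots,\phi_1=0$ then give
$x_{N-1}=0,\dots,x_1=0$ in turn, again a contradiction.

So we have surjections $U\to\cO_P(2)$ and $U\to\cO_{P'}(2)$, which define $\phi$ and $\psi$. These
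morphisms are finite because $\cO(2)$ is ample on the fibers over $E$. A finite morphism between smooth
connected varieties of the same dimension is flat.
\qe

Let $D\subset P\times_EP'$ be the scheme-theoretic inverse image of the diagonal of $P\times_EP$ under the
finite flat morphism $\phi\times\psi$. It is a projective scheme of pure dimension $N$, possibly singular.
Let $\pi:D\to E$ be the projection and let
$$
L:=\big(\cO_P(1)\boxtimes\cO_{P'}(-1)\big)|_D.
$$
The morphisms $\phi$ and $\psi$ agree on $D$, so $L^{\otimes2}\cong\cO_D$ by Lemma \ref{lem3}.

\begin{proposition}\label{prop3}
In $\Pic(E)$ we have $\pi_*\big(c_1(L)^N\cap[D]\big)=c_1(M_2)\neq0$.
\end{proposition}

\bp Let $h$ and $h'$ be the first Chern classes of $\cO_P(1)$ and $\cO_{P'}(1)$. Since $E$ is a curve, the
following relations hold in $\CH^*(P\times_EP')$:
\begin{equation}\label{eq10}
h^N=a\,h^{N-1},\qquad h'^N=a'\,h'^{N-1},\qquad a^2=0.
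\end{equation}

On $P\times_EP$, let $\cO_1(1)$ and $\cO_2(1)$ be the two tautological quotients of $U$, with first Chern
classes $h_1$ and $h_2$, and let $R=\ker(U\to\cO_1(1))$. The diagonal is the zero scheme of the map
$R\to\cO_2(1)$, and $c(R^\vee)=(1-a)/(1-h_1)$. So the class of the diagonal is
$$
c_{N-1}\big(R^\vee\otimes\cO_2(1)\big)=\sum_{i+j=N-1}h_1^ih_2^j\;-\;a\sum_{i+j=N-2}h_1^ih_2^j.
$$
Flat pull-back by $\phi\times\psi$ replaces $h_1$ by $2h$ and $h_2$ by $2h'$. Hence
$$
[D]=2^{N-1}\sum_{i+j=N-1}h^ih'^j\;-\;2^{N-2}a\sum_{i+j=N-2}h^ih'^j.
$$
Multiply by $h-h'$ and use (\ref{eq10}) and (\ref{eq9}):
\begin{align*}
(h-h')[D]&=2^{N-1}(h^N-h'^N)-2^{N-2}a\,(h^{N-1}-h'^{N-1})\\
&=2^{N-2}(2a-a)\,h^{N-1}-2^{N-2}(2a'-a)\,h'^{N-1}\\
&=2^{N-2}a\,h^{N-1}.
\end{align*}
Since $a\,h^N=a^2h^{N-1}=0$, it follows that
$$
(h-h')^N[D]=(-1)^{N-1}\,2^{N-2}a\,h^{N-1}h'^{N-1}.
$$
The push-forward of this class to $E$ is $(-1)^{N-1}2^{N-2}a$. By (\ref{eq9}) it equals $c_1(M_2)$, which
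has order two.
\qe

By Proposition \ref{prop3}, some irreducible component $D_0$ of $D$, with its reduced structure, satisfies
$\pi_*(c_1(L)^N\cap[D_0])\neq0$. Let $T$ be a projective resolution of $D_0$. We keep the notation $L$ for
the pull-back of $L$ to $T$, and $\pi$ for the map $T\to E$. By the projection formula,
\begin{equation}\label{eq11}
\pi_*\big(c_1(L)^N\big)\neq0\quad\hbox{in }\Pic(E).
\end{equation}

It remains to pass from the Chow ring to cohomology. Let $u\in H^1(T,\Z/2)$ be the class of the double cover
defined by $L$.

\begin{lemma}\label{lem4}
Let $\gamma$ be a $1$-cycle on $T$ with zero class in $H_2(T,\Z/2)$. Then $\pi_*(c_1(L)\cap\gamma)=0$ in
$\Pic(E)$.
\end{lemma}

\bp For a smooth projective curve $C$, the Abel--Jacobi map identifies the $2$-torsion subgroup
$\Pic(C)[2]$ with $H_1(C,\Z/2)$. This identification commutes with push-forward along morphisms of curves,
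constant or not. It sends a $2$-torsion line bundle to the Poincar\'e dual of the class of the associated
double cover.

Write $\gamma=\sum m_i\,\nu_{i*}[C_i]$, where the $\nu_i:C_i\to T$ are morphisms from smooth projective
curves. Then
$$
\pi_*(c_1(L)\cap\gamma)=\sum m_i\,(\pi\nu_i)_*c_1(\nu_i^*L).
$$
This element of $\Pic(E)[2]$ corresponds to
$$
\sum m_i\,(\pi\nu_i)_*\big(\nu_i^*u\cap[C_i]\big)=\pi_*\big(u\cap[\gamma]\big)\in H_1(E,\Z/2),
$$
which is zero by assumption.
\qe

Take for $\gamma$ a $1$-cycle representing $c_1(L)^{N-1}$. By (\ref{eq11}) and Lemma \ref{lem4}, its class
in $H_2(T,\Z/2)\cong H^{2N-2}(T,\Z/2)$ is nonzero. This proves Theorem \ref{second}.
\qe

\end{document}
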